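\documentclass[twoside]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\etal}{{\it et al.}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Asymptotically Good Locally Correctable Erasure Codes in the Rank and Subspace Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Hamming metric, a code has vanishing rate if its symbols remain recoverable from constantly many others after any constant fraction of them is erased. We prove that this obstruction is absent in the rank metric. Here a codeword is an $m\times n$ matrix $C$, an adversary leaves only the products $Cv$ with $v$ in a subspace of codimension $\theta n$, and the decoder must find a prescribed $Cu$ from $r$ of these products. We show that codes of positive asymptotic rate exist if and only if $\theta+1/r<1$. In particular, two queries suffice. The best rate lies between $(1-\theta-1/r)^2$ and $1-\theta-1/r$. It tends to $1-1/r$ as $\theta\to0$, and to the Singleton bound $1-\theta$ as $r\to\infty$. The upper bound holds for nonlinear codes over every finite field. The lower bound uses explicit codes over fields of size $O(n^2)$, and gives binary codes with $O(\log n)$ queries. Over fields of size $O(n^3)$, the same codes correct crisscross erasures with constantly many queries. An unknown error of rank $t$ adds a one-time cost of $O(t)$ queries, which is optimal up to a constant factor. Moreover, a single code has basis-free $(O(\delta),\delta)$ rank-locality for all $\delta$ at once, even after linearly many erasures. Lifting gives Grassmannian codes that can be decoded locally almost up to half their minimum distance.
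\end{abstract}

\section{Introduction}
\label{sec:intro}

A distributed storage system should be able to restore a lost piece of data without decoding everything that it stores. Locally repairable codes (LRCs) achieve this by attaching a short local code to each symbol~\cite{GHSY,PKLK,TB}. Their guarantees come in two tiers. A few erasures are repaired locally. Larger patterns, up to the minimum distance, may need a global decoder. One would prefer a code that stays local for essentially every pattern that it can correct. In the Hamming metric this is impossible. Since the work of Katz and Trevisan~\cite{KT}, it has been known that constant locality against a constant fraction of erasures forces the rate to zero.

Kadhe, El Rouayheb, Duursma and Sprintson~\cite{KEDS} brought locality to the rank and subspace metrics, in order to handle correlated failures and repair over noisy networks. In their codes, each column of an $m\times n$ array lies in a set of $r+\delta-1$ columns that carries a code of rank distance $\delta$. Garnier, Lavauzelle, Nardi and Zappatore~\cite{GLNZ} recently proposed a definition that does not depend on a basis. They regard a codeword $C$ as a linear map, and ask that every value $Cu$ be recoverable from $r$ values $Cv_1,\ldots,Cv_r$, with $u$ outside the span of the $v_j$. Both works prove a Singleton-like bound and meet it with an analogue of the Tamo--Barg codes. So far, then, the theory has run parallel to that of the Hamming metric.

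In this work, we show that the parallel ends when locality has to survive many erasures. A pattern of $\rho$ {\it rank erasures} leaves only the values $Cv$ with $v$ in a subspace $K$ of codimension $\rho$. We call a code {\it $(r,\rho)$-locally correctable} if, for every such $K$ and every $u$, the value $Cu$ is determined by $r$ surviving values. This is the Hamming-metric requirement above, with subsets replaced by subspaces throughout.

\begin{example}
\label{ex:intro}
A source sends the $n=10^4$ columns of an array through a network that performs linear network coding. Because of link failures, a relay receives only $9000$ independent linear combinations, and an adversary decides which ones. A user wants one column. The relay can form linear combinations of its packets, but can send only two of them to the user. We will see that an explicit code of rate $0.16$ always allows the user to succeed. In the corresponding Hamming-metric problem, where $1000$ columns are erased and two surviving columns are read, every code has rate below $0.045$. As $n$ grows with the proportions fixed, the first rate stays above $0.16$ and the second tends to zero.
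\end{example}

{\bf Our Contributions:}
First, we determine exactly when asymptotically good locally correctable rank-metric codes exist. Let $R^*(r,\theta)$ be the best asymptotic rate with $r$ queries and $\theta n$ erasures. We prove that $R^*(r,\theta)=0$ if $\theta+1/r\ge1$, and that otherwise
\begin{equation}
\label{eq:main}
\Big(\sqrt{(1-\theta)(1-\tfrac1r)}-\sqrt{\tfrac{\theta}{r}}\,\Big)^2\le R^*(r,\theta)\le 1-\theta-\tfrac1r .
\end{equation}
The two sides agree in each of the limits $\theta\to0$, $r\to\infty$ and $\theta\to1-1/r$. Thus one query never gives a positive rate, two queries do so for every $\theta<1/2$, and $O(1/\varepsilon^2)$ queries bring the rate within $\varepsilon$ of the Singleton bound. The lower bound comes from a new local decoder for a known code, due to Roth~\cite{Roth} and to Forbes and Shpilka~\cite{FS}.

Second, we treat row erasures and unknown errors, almost up to the unique decoding radius. Row erasures keep the number of queries constant. An error of rank $t$ can be converted into erasures with $O(t)$ queries, after which every column costs $O(1)$ queries. No code can do with fewer than $t-1$ queries. We also show that one code has the basis-free form of the rank-locality of~\cite{KEDS} at all scales $\delta$ simultaneously, and keeps it under puncturing.

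Finally, we lift these codes to Grassmannian codes and apply them to partial download over a noisy network.

The constant query bounds at constant rate need a field of size polynomial in $n$. Over a fixed field we lose a factor $O(\log n)$. We do not know whether this loss is necessary, and we do not close the gap in~\eqref{eq:main} away from the three limits.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
We put $V=\F_q^n$, $W=\F_q^m$ and $M=\max\{m,n\}$. Vectors are columns, and their coordinates are indexed from $0$. We identify a vector $w$ with the polynomial $w(z)=\sum_i w_iz^i$. Spans are written $\spn{\cdot}$, and $S^\perp$ is the orthogonal complement of $S$ for the standard bilinear form. An algorithm is {\it efficient} if it uses a number of field operations polynomial in $M$.

\subsection{Codes with Locality and Availability}
A block code has locality $r$ and {\it availability} $s$ if each symbol can be recovered from each of $s$ disjoint sets of at most $r$ other symbols. Tamo, Barg and Frolov~\cite[Theorem A and its corollary]{TBF} proved that such a code, over any alphabet, has rate at most $(s+1)^{-1/r}$.

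Suppose that, after any $\rho$ erasures, each symbol is a function of at most $r$ surviving symbols. Erasing a symbol together with the recovering sets already found for it produces a further, disjoint one. Hence the availability is at least $\lceil\rho/r\rceil$, and the rate is at most
\begin{equation}
\label{eq:hamming}
(1+\rho/r)^{-1/r}.
\end{equation}
For fixed $r$, this tends to zero as soon as $\rho\to\infty$. We use~\eqref{eq:hamming} only for comparison.

\section{Locally Correctable Rank-Metric Codes}
\label{sec:lcc}

\subsection{Rank-Metric Codes}
A rank-metric code is a non-empty set $\code\subseteq\F_q^{m\times n}$. Its minimum distance $d_R(\code)$ is the least rank of a difference of two distinct codewords~\cite{Delsarte,Gabidulin,Roth}. We write $|\code|=q^{mk}$, where $k$ need not be an integer, and call $k/n$ the {\it rate}. The Singleton bound gives $k\le n-d_R(\code)+1$. In this paper, linear means $\F_q$-linear.

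We view a codeword as a linear map $C:V\to W$. For a subspace $T\subseteq V$, the restriction of $C$ to $T$ is denoted by $C|_T$. A {\it query} is a vector $v\in V$, and its answer is $Cv$.

An erasure pattern with $\rho$ {\it column erasures} and $\sigma$ {\it row erasures} is a pair of subspaces $(K,B)$, where $K\subseteq V$ has codimension at most $\rho$ and $B\subseteq W$ has dimension at most $\sigma$. The decoder knows the pair. It may query only vectors $v\in K$, and it receives the coset $Cv+B$. These are the generalized erasures of~\cite{SKK}. When $K$ and $B$ are coordinate subspaces, they are crisscross erasures covered by $\rho$ columns and $\sigma$ rows. Until Section~\ref{sec:correction} we take $B=0$.

\subsection{Local Correction in the Rank Metric}
We say that a subspace $T$ {\it determines} $u\in V$ if any two codewords that agree on $T$ also agree at $u$.

\begin{definition}[Local Correctability]
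\label{def:lcc}
A code $\code\subseteq\F_q^{m\times n}$ is $(r,\rho)$-locally correctable if, for every subspace $K\subseteq V$ of codimension at most $\rho$ and every $u\in V$, there is a subspace $T$ such that
\begin{enumerate}
\item $T\subseteq K$,
\item $\dim T\le r$, and
\item $T$ determines $u$.
\end{enumerate}
\end{definition}

Such a code has $d_R(\code)>\rho$, as one sees by taking $K$ to be the kernel of a difference of codewords. For $\rho\ge1$ it has locality $r$ in the sense of~\cite{GLNZ}. Indeed, the greedy argument before~\eqref{eq:hamming} gives each $u\ne0$ as many as $\lceil\rho/r\rceil$ recovering subspaces whose sum with $\spn{u}$ is direct.

For an integer $r\ge1$ and $0<\theta<1$, let $R^*(r,\theta)$ be the supremum of the limiting rates of sequences of $(r,\lfloor\theta n\rfloor)$-locally correctable codes with $n\to\infty$. Both $m$ and $q$ may vary freely along the sequence.

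\begin{remark}
A query may combine many columns. So $r$ counts the packets delivered to the decoder, and not the stored columns that enter them. If only single columns may be queried, then~\eqref{eq:hamming} applies. Allowing combinations does not by itself make codes local. For a code that meets the Singleton bound above, $C|_T$ takes all possible values whenever $\dim T\le k$. Hence fewer than $k$ queries determine no vector outside their span.
\end{remark}

\subsection{Upper Bound on Rate}
The next bound says that, to first order, locality $r$ costs at least as much as $n/r$ further erasures.

\begin{theorem}
\label{thm:upper}
Let $1\le\rho\le n$, and let $\code\subseteq\F_q^{m\times n}$ be an $(r,\rho)$-locally correctable code, not necessarily linear, with $|\code|=q^{mk}$. If $r=1$, then $k\le n/(\rho+1)$. If $r\ge2$, then
\begin{multline}
\label{eq:upper}
k\le\max\Big\{0,\;n-\rho-\frac nr\Big\}\\
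+\frac{n}{r(\rho+1)}+r\big(1+\lceil\log_r\rho\rceil\big).
\end{multline}
\end{theorem}
\begin{IEEEproof}
Let $C$ be a uniformly random codeword. For a subspace $S$, let $h(S)$ be the entropy of $C|_S$ with logarithms to base $q^m$. Put $h(T\mid S)=h(T+S)-h(S)$, and write $h(u\mid S)$ when $T=\spn{u}$. These are conditional entropies, so they are subadditive in $T$ and non-increasing in $S$. Also $h(V)=k$ and $h(u\mid S)\le1$.

{\it Step 1.} We construct a chain $0=S_0\subset S_1\subset\cdots\subset V$, in which each dimension exceeds the previous one by at most $r$, such that
\begin{equation}
\label{eq:chain}
h(S_i)\le\Big(1-\frac1r\Big)\dim S_i+\frac{n}{r(\rho+1)}\quad\text{for all }i.
\end{equation}
The chain is built in rounds. Let $S\ne V$ be its last member at the start of a round. Choose $u\notin S$ that maximizes $\eta=h(u\mid S)$. If $\eta=0$, then $h(V)=h(S)$, and we finish the chain one dimension at a time with no increase in $h$.

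Otherwise, append $S'=S+\spn{u}$. This raises $h$ by at most $1=(1-1/r)+1/r$. Then repeat the following as long as $\dim S'/S\le\rho$. Choose $K$ with $K\cap S'=S$ and $K+S'=V$. Its codimension is $\dim S'/S\le\rho$, so some $T\subseteq K$ of dimension at most $r$ determines $u$. Let $c=\dim(T+S)/S$. We have $1\le c\le r$, because $\eta>0$. Since $T+S\subseteq K$, also $\dim(S'+T)/S'=c$. The choice of $u$ gives $h(T\mid S)\le c\eta$. As $T$ determines $u$,
\begin{align*}
h(T\mid S')&\le h(T\mid S+\spn{u})=h(T\mid S)-\eta\\
&\le(c-1)\eta\le(1-1/r)\,c .
\end{align*}
Append $S'+T$ to the chain, and let it be the new $S'$.

Each round with $\eta>0$ raises the dimension by at least $\rho+1$. So there are at most $n/(\rho+1)$ such rounds, and~\eqref{eq:chain} follows. For $r=1$, the last member of the chain gives the theorem.

{\it Step 2.} Let $r\ge2$ and $\nu_0=r\rho/(r-1)$. We claim that
\begin{equation}
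\label{eq:collapse}
\codim S\le\nu_0-1\;\Longrightarrow\; k\le h(S)+r\lceil\log_r\rho\rceil .
\end{equation}
Let $\nu=\codim S$. If $\nu\le\rho$, then $S$ determines every vector, and $k=h(S)$. Otherwise, fix $K\supseteq S$ of codimension $\rho$. There are at most $q^{r(\nu-\rho)}$ subspaces of the form $S+\spn{v_1,\ldots,v_r}$ with $v_j\in K$, and each of the $q^n$ vectors of $V$ is determined by one of them. So one of them determines at least $q^{n-r(\nu-\rho)}$ vectors. The vectors that it determines form a subspace $S^+$ with $h(S^+)\le h(S)+r$ and codimension $\nu^+\le r(\nu-\rho)$. Since $\nu_0+r\rho=r\nu_0$, we get
\[
\nu_0-\nu^+\ge r(\nu_0-\nu).
\]
Replace $S$ by $S^+$ and repeat. If the codimension still exceeds $\rho$ after $j$ replacements, then $r^j<\nu_0-\rho\le\rho$. Hence at most $\lceil\log_r\rho\rceil$ replacements occur, which proves~\eqref{eq:collapse}.

{\it Step 3.} Let $S_i$ be the first member of the chain with codimension at most $\nu_0-1$. If $i=0$, then $h(S_i)=0$. Otherwise $\dim S_i<n-\nu_0+1+r$, and~\eqref{eq:chain} gives
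\[
h(S_i)\le n-\frac nr-\rho+r+\frac{n}{r(\rho+1)}.
\]
In both cases, \eqref{eq:collapse} yields~\eqref{eq:upper}.
\end{IEEEproof}

\section{A Class of Asymptotically Good Locally Correctable Codes}
\label{sec:construction}

\subsection{Code Construction}
We use the diagonal codes of Roth~\cite{Roth}, in the polynomial form given by Forbes and Shpilka~\cite{FS}. For $a\in\F_q$, put
\[
\bx(a)=(1,a,\ldots,a^{n-1})^T,\quad \by(a)=(1,a,\ldots,a^{m-1})^T .
\]
To a matrix $C$ we attach the polynomial
\[
F_C(x,y)=\by(y)^TC\,\bx(x)=\sum_{i,j}C_{ij}\,y^ix^j .
\]

\begin{construction}[{\cite{Roth,FS}}]
\label{con:code}
Let $1\le d\le\min\{m,n\}$ and $q>M$, and let $\gamma$ be a primitive element of $\F_q$. A message is a polynomial $G\in\F_q[x,y]$ with $\deg_xG\le n-d$ and $\deg_yG\le m-d$. Its codeword is the matrix $C$ with
\begin{equation}
\label{eq:enc}
F_C(x,y)=G(x,y)\prod_{l=0}^{d-2}(x-\gamma^ly).
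\end{equation}
We denote the resulting linear code by $\code_d$. Its rate is
\begin{equation}
\label{eq:rate}
\Big(1-\frac{d-1}{n}\Big)\Big(1-\frac{d-1}{m}\Big).
\end{equation}
\end{construction}

For $a\in\F_q^*$ and $s\ge0$, define
\begin{align*}
X_s(a)&=\spn{\bx(a\gamma^{i}):0\le i<s}\subseteq V,\\
Y_s(a)&=\spn{\by(a\gamma^{-i}):0\le i<s}\subseteq W .
\end{align*}
For $s\le\min\{m,n\}$, both have dimension $s$. Note that $Y_s(a)^\perp$ consists of the polynomials $w\in W$ that vanish at $a,a\gamma^{-1},\ldots,a\gamma^{-(s-1)}$.

The decoder rests on two lemmas. The first says that, for every $a$, all codewords share a large zero block in suitable bases.

\begin{lemma}
\label{lem:block}
If $s+b\le d$, then $CX_s(a)\subseteq Y_b(a)^\perp$ for all $C\in\code_d$ and $a\in\F_q^*$.
\end{lemma}
\begin{IEEEproof}
Let $0\le i<s$ and $0\le j<b$. Then $i+j\le d-2$, and the factor $x-\gamma^{i+j}y$ of~\eqref{eq:enc} vanishes at $(a\gamma^i,a\gamma^{-j})$. Hence $\by(a\gamma^{-j})^TC\,\bx(a\gamma^i)=0$.
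\end{IEEEproof}

The second says that no erasure pattern is in special position with respect to many of these blocks. It is the folded Wronskian lemma of~\cite{FS} (see also~\cite{GR,GK}), and we recall its proof in Appendix~\ref{app:wronskian}.

\begin{lemma}
\label{lem:wronskian}
Let $K\subseteq V$ and $B\subseteq W$ be subspaces.
\begin{enumerate}
\item If $\codim K\le s$, then $K+X_s(a)=V$ for all but at most $s(n-1)$ elements $a\in\F_q^*$.
\item If $\dim B\le s$, then $B\cap Y_s(a)^\perp=0$ for all but at most $s(m-1)$ elements $a\in\F_q^*$.
\end{enumerate}
\end{lemma}

By Lemma~\ref{lem:wronskian}, we can move $u$ into $K$ along $X_\rho(a)$. By Lemma~\ref{lem:block}, this move leaves $d-\rho$ evaluations of the polynomial $Cu$ unchanged. So a single query reveals a constant fraction of $Cu$ when $d-\rho$ is proportional to $m$.

\begin{theorem}
\label{thm:main}
Let $1\le\rho<d$ and $r=\lceil m/(d-\rho)\rceil$, and suppose that $q>r\rho n$. Then $\code_d$ is $(r,\rho)$-locally correctable. The queries can be found, and $Cu$ can be computed from their answers, by an efficient deterministic algorithm.
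\end{theorem}
\begin{IEEEproof}
Fix $K$ and $u$, and let $b=d-\rho$. For $a\in\F_q^*$ put $a_j=a\gamma^{-jb}$. By Lemma~\ref{lem:wronskian}, the conditions
\[
K+X_\rho(a_j)=V,\qquad 0\le j<r,
\]
exclude at most $r\rho(n-1)<q-1$ values of $a$. We find a value that satisfies them by testing at most $r\rho(n-1)+1$ candidates. For each $j$, solve a linear system to obtain a query
\[
v_j\in K\cap\big(u+X_\rho(a_j)\big).
\]
Let $C\in\code_d$. Lemma~\ref{lem:block} gives $Cu-Cv_j\in Y_b(a_j)^\perp$, that is,
\begin{equation}
\label{eq:decode}
(Cu)(a\gamma^{-i})=(Cv_j)(a\gamma^{-i}),\quad jb\le i<(j+1)b .
\end{equation}
Since $rb\ge m$, the answers give the values of $Cu$ at the $m$ distinct points $a\gamma^{-i}$, $0\le i<m$. The polynomial $Cu$ has degree less than $m$, so we recover it by interpolation.
\end{IEEEproof}

\begin{remark}[Distance]
\label{rem:distance}
So far we have used only that $\gamma$ has order at least $M$. For $d\ge2$ we may therefore apply Theorem~\ref{thm:main} with $\rho=d-1$ over a large extension field. This recovers the known bound $d_R(\code_d)\ge d$. Equality holds because the codeword with $G=1$ has at most $d$ non-zero entries.
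\end{remark}

Theorems~\ref{thm:upper} and~\ref{thm:main} together locate the threshold for positive rate.

\begin{corollary}
\label{cor:threshold}
If $\theta+1/r\ge1$, then $R^*(r,\theta)=0$. If $\theta+1/r<1$, then~\eqref{eq:main} holds, and its left side is at least
\[
\max\Big\{\big(1-\theta-\tfrac1r\big)^2,\;1-\theta-\tfrac{2}{\sqrt r}\Big\}.
\]
The left side of~\eqref{eq:main} is attained by codes $\code_d$ with $m=O(n)$ and $q=O(n^2)$. The rate $(1-\theta-1/r)^2$ is attained with $m=n$.
\end{corollary}
\begin{IEEEproof}
For the upper bounds, put $\rho=\lfloor\theta n\rfloor$ in Theorem~\ref{thm:upper} and divide by $n$.

For the lower bounds, let $m=\lceil\lambda n\rceil$ and $d=\rho+\lceil m/r\rceil$. Then~\eqref{eq:rate} tends to
\begin{equation}
\label{eq:limit}
(1-\theta-\lambda/r)(1-\theta/\lambda-1/r).
\end{equation}
If both factors are positive, then $d\le\min\{m,n\}$ for large $n$, and Theorem~\ref{thm:main} applies with at most $r$ queries. The choice $\lambda=1$ gives $(1-\theta-1/r)^2$.

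Now put $A=\sqrt{(1-\theta)(1-1/r)}$ and $A'=\sqrt{\theta/r}$, so that $A^2-A'^2=1-\theta-1/r>0$. Take $\lambda=r\sqrt{\theta(1-\theta)/(r-1)}$. The factors in~\eqref{eq:limit} become $c(A-A')$ and $(A-A')/c$, where $c=\sqrt{(1-\theta)/(1-1/r)}$. This gives the rate $(A-A')^2$. Finally, $A+A'\le1$ by the Cauchy--Schwarz inequality, so $A-A'\ge1-\theta-1/r$. Also $2AA'\le1/\sqrt r$, so $(A-A')^2\ge1-\theta-1/r-1/\sqrt r$.
\end{IEEEproof}

\begin{example}
We return to Example~\ref{ex:intro}. Take $m=n=10^4$, $\rho=1000$, $d=6000$ and $q=2^{25}$. The rate is $0.4001^2>0.16$. By~\eqref{eq:decode}, the first packet gives the requested column at $5000$ points, and the second gives it at $5000$ more. The bound~\eqref{eq:hamming} equals $501^{-1/2}<0.045$.
\end{example}

We pass to small fields by writing the entries over a subfield.

\begin{proposition}
\label{prop:small}
An $(r,\rho)$-locally correctable code of rate $R$ in $\F_{q^\ell}^{m\times n}$ gives
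\begin{enumerate}
\item an $(\ell r,\rho)$-locally correctable code of rate $R$ in $\F_q^{\ell m\times n}$;
\item an $(r,\rho)$-locally correctable code of rate $R/\ell$ in $\F_q^{\ell m\times\ell n}$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Fix a basis $\omega_1,\ldots,\omega_\ell$ of $\F_{q^\ell}$ over $\F_q$. For the first part, restrict each codeword to $\F_q^n$. Given $K\subseteq\F_q^n$, apply the hypothesis to its $\F_{q^\ell}$-span, which has the same codimension. Each query has the form $\sum_i\omega_iv_i$ with $v_i\in K$, and it is simulated by querying $v_1,\ldots,v_\ell$.

For the second part, regard each codeword as an $\F_q$-linear map on $\F_{q^\ell}^n$. An $\F_q$-subspace of codimension at most $\rho$ is defined by $\rho$ equations $\Tr(f_i^Tv)=0$. It contains the $\F_{q^\ell}$-subspace defined by $f_i^Tv=0$, to which the hypothesis applies. In both parts the number of codewords is unchanged, which gives the rates.
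\end{IEEEproof}

In Corollary~\ref{cor:threshold} we may take $\ell=O(\log n)$. So there are binary codes within $\varepsilon$ of the Singleton bound that use $O(\varepsilon^{-2}\log n)$ queries. There are also binary two-query codes with rate $\Omega(1/\log n)$ and $\rho=\Omega(n/\log n)$. For these values of $r$ and $\rho$, the bound~\eqref{eq:hamming} is $n^{-1/2+o(1)}$.

\subsection{Comparison with Roth~\cite{Roth} and Forbes--Shpilka~\cite{FS}}
Roth obtains a rank-metric code by placing a Hamming-metric code on each diagonal of the array. Forbes and Shpilka observe that, for Reed--Solomon codes, the parity checks can be written as the evaluations $F_C(\gamma^ly,y)$, which are rank-one measurements. They use these for identity testing and for recovering an entire low-rank matrix. The code, its distance and Lemma~\ref{lem:wronskian} are due to these works. Our contribution is the local decoding. It comes from grouping the rank-one checks into the rectangles of Lemma~\ref{lem:block}. One side of a rectangle absorbs the erasures, and the other side returns a fixed fraction of the requested column.

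\subsection{Comparison with Kadhe \etal~\cite{KEDS}}
The codes of~\cite{KEDS} are $\F_{q^m}$-linear, exist for $q=2$, and meet their distance bound exactly. Their local decoders read few stored columns, provided that fewer than $\delta$ erasures fall in one group. Our codes are only $\F_q$-linear and their queries are combinations of columns, but they stay local under linearly many erasures. The two guarantees can be combined. Definition~\ref{def:lcc} passes to subcodes, so we may intersect $\code_d$ with a product of local MRD codes of length $r+\delta-1$ and distance $\delta$. The rate falls by at most $(\delta-1)/(r+\delta-1)$.

\section{Correction Capability of the Codes}
\label{sec:correction}

We now allow row erasures and errors. In this section and the next, we assume that $q>2M^3$. An integer $g\ge1$ measures the slack between the noise and the minimum distance, and we put
\[
J=\lceil m/g\rceil,\qquad L=\lceil n/g\rceil .
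\]

\begin{remark}
\label{rem:regime}
Fix $\theta,\varepsilon>0$ with $\theta+3\varepsilon<1$. Take $m=\lceil n/\varepsilon\rceil$, $d=\lfloor(\theta+2\varepsilon)n\rfloor$ and $g=\lfloor\varepsilon n\rfloor$. Then $\code_d$ has rate at least $1-\theta-3\varepsilon$, and $JL=O(\varepsilon^{-3})$ is bounded independently of $n$. The three theorems below apply to this one code whenever $\rho+\sigma+2t\le\theta n$ (Theorems~\ref{thm:crisscross} and~\ref{thm:errors}) or $\rho+\delta\le\theta n$ (Theorem~\ref{thm:scales}).
\end{remark}

We need to assemble a polynomial from pieces that are each known only modulo $B$. This is possible when the pieces overlap.

\begin{lemma}
\label{lem:glue}
Let $a\in\F_q^*$ and $s\ge0$.
\begin{enumerate}
\item Put $a_j=a\gamma^{-jg}$. If $B\cap Y_s(a_j)^\perp=0$ for $0\le j<J$, then
\[
\bigcap_{0\le j<J}\big(B+Y_{s+g}(a_j)^\perp\big)=B .
\]
\item Put $a_j=a\gamma^{jg}$. If $K+X_s(a_j)=V$ for $0\le j<L$, then
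\[
\sum_{0\le j<L}\big(K\cap X_{s+g}(a_j)\big)=K .
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
In the first part, the intersection contains $B$. Conversely, let $w$ belong to it. For each $j$, some $w_j\in B$ agrees with $w$ at the points $a\gamma^{-i}$ with $jg\le i<(j+1)g+s$. For $j\ge1$, the difference $w_j-w_{j-1}$ vanishes at those with $jg\le i<jg+s$. So it lies in $B\cap Y_s(a_j)^\perp=0$. Thus all the $w_j$ equal $w_0$. As $Jg\ge m$, the polynomial $w-w_0$ has $m$ distinct roots, and $w=w_0\in B$.

After taking orthogonal complements, the second part is the first with $(B,m,\gamma^{-1})$ replaced by $(K^\perp,n,\gamma)$.
\end{IEEEproof}

\begin{theorem}
\label{thm:crisscross}
Let $(K,B)$ have $\rho$ column erasures and $\sigma$ row erasures, where $\rho+\sigma+g\le d$. For every $u\in V$, an efficient deterministic algorithm recovers $Cu$, for all $C\in\code_d$, from at most $JL$ queries.
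\end{theorem}
\begin{IEEEproof}
Put $a_j=a\gamma^{-jg}$ for $0\le j<J$, and $a'_l=a\gamma^{lg}$ for $0\le l<L$. Choose $a\in\F_q^*$ such that, for all $j$ and $l$,
\begin{gather*}
K+X_\rho(a_j)=V,\\
B\cap Y_\sigma(a_j)^\perp=0,\qquad B\cap Y_\sigma(a'_l)^\perp=0 .
\end{gather*}
By Lemma~\ref{lem:wronskian}, at most $M(\rho+2\sigma)(M-1)<2M^3$ values are excluded, so we can find $a$ by trial. The spaces $X_g(a'_l)$ together contain $\bx(a\gamma^i)$ for $0\le i<n$, and so they span $V$. Write $u=\sum_lu_l$ with $u_l\in X_g(a'_l)$. For each pair $(j,l)$, query a vector
\[
v_{jl}\in K\cap\big(u_l+X_\rho(a_j)\big).
\]

Suppose that $C\in\code_d$ and $Cv_{jl}\in B$ for all $j,l$. By Lemma~\ref{lem:block}, $Cu_l\in B+Y_{\sigma+g}(a_j)^\perp$ for every $j$. So $Cu_l\in B$ by Lemma~\ref{lem:glue}. Lemma~\ref{lem:block} also gives $Cu_l\in Y_\sigma(a'_l)^\perp$. Hence $Cu_l=0$ for each $l$, and $Cu=0$.

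By linearity, all codewords that are consistent with the answers take the same value at $u$. We find one of them by Gaussian elimination.
\end{IEEEproof}

Next, suppose that the queries are answered from $Z=C+E$, where $E$ is unknown. We say that $E$ has rank at most $t$ {\it relative to} $(K,B)$ if $\dim(B+EK)/B\le t$. This holds in particular if the matrix $E$ has rank at most $t$.

\begin{theorem}
\label{thm:errors}
Let $(K,B)$ have $\rho$ column erasures and $\sigma$ row erasures. Let $Z=C+E$, where $C\in\code_d$ and $E$ has rank at most $t$ relative to $(K,B)$. Suppose that
\[
\rho+\sigma+2t+g\le d .
\]
An efficient randomized algorithm makes at most $tJ$ queries to $Z$ and outputs $B^*=B+EK$ with probability at least $1-JdM/(q-1)$. Given $B^*$, each value $Cu$ is recovered efficiently from at most $JL$ further queries.
\end{theorem}
\begin{IEEEproof}
We may assume that $\codim K=\rho$. Choose $a\in\F_q^*$ uniformly. For $0\le j<J$, put
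\[
a_j=a\gamma^{-jg},\qquad Q_j=K\cap X_{\rho+t}(a_j).
\]
Stop if some $Q_j$ has dimension greater than $t$. Otherwise, query a basis of each $Q_j$, and output
\begin{equation}
\label{eq:output}
\bigcap_{0\le j<J}\big(B+ZQ_j+Y_{\sigma+t+g}(a_j)^\perp\big).
\end{equation}

Let $K_0=\{v\in K:Ev\in B\}$. Then $\codim K_0\le\rho+t$ and $\dim B^*\le\sigma+t$. By Lemma~\ref{lem:wronskian}, all but at most $JdM$ values of $a$ satisfy
\[
K_0+X_{\rho+t}(a_j)=V,\qquad B^*\cap Y_{\sigma+t}(a_j)^\perp=0
\]
for every $j$. Fix such a value. The first condition gives $\dim Q_j=t$ and $K=K_0+Q_j$. Hence $B+EQ_j=B^*$. By Lemma~\ref{lem:block}, $CQ_j\subseteq Y_{\sigma+t+g}(a_j)^\perp$. So the $j$-th space in~\eqref{eq:output} equals $B^*+Y_{\sigma+t+g}(a_j)^\perp$, and the output is $B^*$ by Lemma~\ref{lem:glue}.

Finally, $Zv+B^*=Cv+B^*$ for all $v\in K$. So Theorem~\ref{thm:crisscross} applies to the pattern $(K,B^*)$.
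\end{IEEEproof}

In the setting of Remark~\ref{rem:regime}, any $N$ columns are thus recovered with $O(t+N)$ queries in total, with failure probability $O(1/n)$. The term in $t$ cannot be removed by choosing another code. This is why Definition~\ref{def:lcc} is stated for erasures.

\begin{proposition}
\label{prop:errors}
Let $t\le n$, and let $\code$ contain codewords $C,C'$ with $Cu\ne C'u$. Suppose that an adaptive randomized decoder returns the value of the codeword at $u$ with probability at least $2/3$, for every codeword and every error of rank at most $t$. Then it makes at least $t-1$ queries in the worst case.
\end{proposition}
\begin{IEEEproof}
Suppose that it makes at most $s\le t-2$ queries. We may assume that it always makes exactly $s$, and that they are linearly independent. Fix its coins. Let $E=PQ$, where $P\in\F_q^{m\times t}$ and $Q\in\F_q^{t\times n}$ are uniform and independent.

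Any sequence of $s$ answers determines the queries $v_1,\ldots,v_s$. For these fixed vectors, $Qv_1,\ldots,Qv_s$ are linearly independent with probability
\[
p=\prod_{i=0}^{s-1}(1-q^{i-t})>1-q^{s-t}\ge\tfrac34 .
\]
Given this event, $(Ev_1,\ldots,Ev_s)$ is uniform. So every sequence of answers has probability at least $pq^{-ms}$, whether the codeword is $C$ or $C'$. The output for that sequence is wrong for at least one of them. Hence the two error probabilities sum to at least $p>2/3$. Averaging over the coins gives a contradiction.
\end{IEEEproof}

We end with the basis-free form of the $(r,\delta)$ rank-locality of~\cite{KEDS}. The code is not designed for a particular $\delta$. It has short local codes of every distance, inside every surviving subspace.

\begin{theorem}
\label{thm:scales}
Let $\delta\ge2$ and $\rho+\delta+2g\le d$. For every subspace $K\subseteq V$ of codimension at most $\rho$ and every $u\in K$, there is a subspace $T$ such that
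\begin{enumerate}
\item $u\in T\subseteq K$,
\item $\dim T\le(\delta-1)JL$, and
\item for each $C\in\code_d$, the map $C|_T$ is zero or has rank at least $\delta$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:scales}. A non-zero local code of distance $\delta$ needs $\dim T\ge\delta$, so the dependence on $\delta$ is optimal. For an erased vector $u\notin K$, we apply the theorem to $K+\spn{u}$ and query a basis of $T\cap K$. These queries are fixed in advance. They determine $Cu$ under all $\sigma$ row erasures and errors of rank $t$ with $\sigma+2t\le\delta-2$.

\section{Locally Correctable Subspace Codes}
\label{sec:subspace}

\subsection{Subspace Codes}
A Grassmannian code is a set of subspaces of equal dimension in a fixed ambient space, with the distance
\[
d_S(U,U')=\dim U+\dim U'-2\dim(U\cap U').
\]
Suppose that $U'$ is sent over the operator channel of K\"otter and Kschischang~\cite{KK}, and $U$ is received. The numbers of {\it deletions} and {\it insertions} are the codimensions of $U\cap U'$ in $U'$ and in $U$, respectively. Their sum is $d_S(U,U')$.

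\subsection{Local Correction via Lifting}
The lifting of a matrix $C$ is its graph
\[
\Lambda(C)=\{(v,Cv):v\in V\}\subseteq V\oplus W .
\]
Lifting doubles distances~\cite{SKK}, so $\Lambda(\code_d)$ has minimum distance $2d$. Unique decoding is therefore guaranteed when there are fewer than $d$ deletions and insertions in total.

We call the two components of a vector in $V\oplus W$ its {\it header} and its {\it payload}. A local decoder sees the headers of a basis of the received space $U$. In one query, it obtains the payload of a chosen linear combination of this basis.

\begin{corollary}
\label{cor:subspace}
Let $\kappa+\iota+g\le d$. Suppose that $\Lambda(C)$, with $C\in\code_d$, suffers at most $\kappa$ deletions and at most $\iota$ insertions. An efficient decoder makes at most $\iota J$ initial queries. With probability at least $1-JdM/(q-1)$, it then recovers each requested value $Cu$ from at most $JL$ further queries. If $\iota=0$, then $J$ queries per value suffice and the decoder never fails.
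\end{corollary}
\begin{IEEEproof}
Let $K$ be the space of headers of $U$, and let $B=\{w:(0,w)\in U\}$. Put $\rho=\codim K$ and $\sigma=\dim B$, so that $\dim U=n-\rho+\sigma$. The decoder computes $K$, $\rho$ and $\sigma$ from the headers. It learns $B$ by querying $\sigma$ independent combinations with zero header. It also fixes a linear choice, for each $v\in K$, of a combination with header $v$. Call its payload $Zv$, and extend $Z$ linearly to $V$.

Let $t_0=\dim\big(B+(Z-C)K\big)/B$. The vector $(v,Cv)$ lies in $U$ exactly when $v\in K$ and $(Z-C)v\in B$. So $\dim(U\cap\Lambda(C))=n-\rho-t_0$, and there are $\rho+t_0$ deletions and $\sigma+t_0$ insertions. The number $t=\min\{\kappa-\rho,\iota-\sigma\}$ is known to the decoder. It satisfies $t\ge t_0$ and $\rho+\sigma+2t\le\kappa+\iota$. Theorem~\ref{thm:errors} now applies, and $\sigma+tJ\le\iota J$.

If $\iota=0$, then $B=0$ and $Z=C$ on $K$. If moreover $K=V$, one query suffices. Otherwise we apply Theorem~\ref{thm:main}, where $d-\rho\ge g$.
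\end{IEEEproof}

\subsection{Application to Networked Distributed Storage}
Consider the setting of~\cite{KEDS}, in which servers store the columns of $C$ and send them, with unit headers, into a network that performs linear network coding. With the lifted codes of~\cite{KEDS}, a partial download uses the packets of one rack, and the noise is measured against the local distance. Corollary~\ref{cor:subspace} allows the packets of all servers to be mixed, and measures the noise against the global distance. A relay that holds the mixed packets need not decode. Once a user has seen the headers and made the initial queries, the relay serves any column by forwarding a constant number of linear combinations. For channels with deletions only, local decoding of a lifted code is exactly Definition~\ref{def:lcc}. So Corollary~\ref{cor:threshold} gives the threshold for all lifted codes on these channels.

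\section{Related Work and Comparison}

\subsubsection{\bf Codes with Locality and Availability}
Singleton-like bounds for LRCs were proved in~\cite{GHSY,PKLK}, and the codes of~\cite{TB} attain them. Codes with several disjoint recovering sets are studied in~\cite{WZ,RPDV,TBF}. Step~1 of Theorem~\ref{thm:upper} adapts the greedy arguments of these papers, in particular the use of many recovering sets for one symbol in~\cite{WZ,RPDV}. Step~2 counts vectors in a subspace and is specific to the rank metric. Theorem~\ref{thm:main} shows that the rate bound of~\cite{TBF} has no rank-metric analogue valid over all finite fields.

\subsubsection{\bf Locally Decodable Codes}
In the Hamming metric, constant-query locally decodable codes have superlinear length~\cite{KT}, and binary two-query codes have exponential length~\cite{KdW}. Constant rate can be achieved with $\exp(O(\sqrt{\log n\log\log n}))$ queries~\cite{KMRS}, and with polylogarithmically many queries over very large alphabets~\cite{Yankovitz}. Our results do not improve these bounds, since our queries are matrix-vector products. That query model has been studied for problems in linear algebra in~\cite{SWYZ}.

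\subsubsection{\bf Rank-Metric Codes with Locality}
Further optimal codes for the definition of~\cite{KEDS} appear in~\cite{BDM,Interp,Parity}. They use fixed groups of columns. The definition of~\cite{GLNZ} asks for one recovering subspace for each vector, and ours strengthens it. We know of no earlier result that gives constant locality and constant rate against linearly many rank erasures.

\subsubsection{\bf Rank Extractors and Subspace Designs}
Explicit families of maps that preserve the dimension of any given subspace go back to Gabizon and Raz~\cite{GR}. The family in Lemma~\ref{lem:wronskian} is from~\cite{FS}. The count of exceptional points at the end of Appendix~\ref{app:scales} follows the subspace design argument of Guruswami and Kopparty~\cite{GK}.

\subsubsection{\bf Subspace Codes}
The operator channel is from~\cite{KK}. Lifting is due to Silva, Kschischang and K\"otter~\cite{SKK}. So is the description of a received space by erasures and errors, which we use in the proof of Corollary~\ref{cor:subspace}. Their decoder recovers the whole codeword from the whole received space.

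\appendices

\section{Folded Wronskians}
\label{app:wronskian}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:wronskian}]
Let $U$ be a space of polynomials of degree less than $N$, with $c=\dim U\le s$. Let $\omega$ have multiplicative order at least $N$. We show that, for all but at most $s(N-1)$ values of $a$, no non-zero member of $U$ vanishes at all of $a,a\omega,\ldots,a\omega^{s-1}$.

This is clear if $c=0$. Otherwise, choose a basis $w_1,\ldots,w_c$ of monic polynomials with distinct degrees $e_1,\ldots,e_c$. Put
\[
P(z)=\det\big(w_j(\omega^iz)\big)_{0\le i<c,\;1\le j\le c}.
\]
The degree of $P$ is at most $e_1+\cdots+e_c\le s(N-1)$. The coefficient of $z^{e_1+\cdots+e_c}$ is the Vandermonde determinant of the distinct elements $\omega^{e_1},\ldots,\omega^{e_c}$. Hence $P\ne0$. If $P(a)\ne0$, then evaluation at $a,a\omega,\ldots,a\omega^{c-1}$ is injective on $U$, as required.

The second part of the lemma is the case $(U,N,\omega)=(B,m,\gamma^{-1})$. The case $(U,N,\omega)=(K^\perp,n,\gamma)$ gives $K^\perp\cap X_s(a)^\perp=0$, which is the first part.
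\end{IEEEproof}

\section{Rank-Locality at All Scales}
\label{app:scales}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:scales}]
We may assume that $\codim K=\rho$. Put $\tau=\delta-1$, $D=\tau J$ and $N=DL$. If $N\ge n$, take $T=K$. By Remark~\ref{rem:distance}, every non-zero codeword has rank at least $d-\rho\ge\delta$ on $K$. So assume that $N<n$.

Put $a_j=a\gamma^{jg}$ for $0\le j<N$, and choose $a\in\F_q^*$ with $K+X_\rho(a_j)=V$ for all $j$. Lemma~\ref{lem:wronskian} excludes fewer than $M^3$ values. Each space
\[
Q_j=K\cap X_{\rho+g}(a_j)
\]
then has dimension $g$. Divide the indices into $D$ blocks of $L$ consecutive integers. By Lemma~\ref{lem:glue}, the spaces $Q_j$ in any one block span $K$.

{\it Choice of $T$.} For $\lambda=(\lambda_0,\ldots,\lambda_{N-1})\in\F_q^N$, define
\[
\Phi_\lambda:\bigoplus_{j}Q_j\to K^D,\qquad
(x_j)_j\mapsto\Big(\sum_j\lambda_j^ix_j\Big)_{0\le i<D}.
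\]
Suppose first that $\lambda_j$ is constant on each block, with distinct values on distinct blocks. Then $\Phi_\lambda$ takes the sum within each block and applies an invertible $D\times D$ Vandermonde matrix. So it is surjective.

Hence, in fixed bases, some minor $\Delta(\lambda)$ of order $D\dim K$ is a non-zero polynomial. The variable $\lambda_j$ occurs in only $g$ columns, so $\Delta$ has degree at most $g(D-1)$ in it. The non-zero polynomial
\[
\Delta(\lambda)\prod_j\lambda_j\prod_{j<j'}(\lambda_j-\lambda_{j'})
\]
has degree at most $g(D-1)+N<q$ in each variable. It is therefore non-zero at some point of $\F_q^N$. At this point, $\Phi_\lambda$ is surjective and the $\lambda_j$ are distinct and non-zero. Choose $x_j\in Q_j$ with
\begin{equation}
\label{eq:checks}
\sum_jx_j=u,\qquad\sum_j\lambda_j^ix_j=0\quad(1\le i<D),
\end{equation}
and let $T=\spn{x_0,\ldots,x_{N-1}}$. The first two properties hold. Any $D-1$ columns of the matrix $(\lambda_j^i)_{1\le i<D,\,j}$ are linearly independent. So, by~\eqref{eq:checks}, the $x_j$ still span $T$ after any $D-1$ of them are removed.

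{\it Distance of the local code.} Let $C\in\code_d$, and suppose that $B=CT$ has dimension at most $\tau$. We must show that $B=0$. Since $(\rho+g)+(\tau+g-1)\le d$, Lemma~\ref{lem:block} gives
\[
Cx_j\in B\cap Y_{\tau+g-1}(a_j)^\perp .
\]
Call $\alpha\in\F_q^*$ exceptional if $B\cap Y_\tau(\alpha)^\perp\ne0$. By Lemma~\ref{lem:wronskian}, at most $\tau(m-1)$ elements are exceptional. For $0\le i<g$ we have $Y_\tau(a_j\gamma^{-i})\subseteq Y_{\tau+g-1}(a_j)$. So if $Cx_j\ne0$, then the $g$ elements $a\gamma^{jg-i}$, $0\le i<g$, are all exceptional.

As $(j,i)$ varies, the exponents $jg-i$ run through $Ng<q-1$ consecutive integers. Since $\gamma$ is primitive, the corresponding elements are distinct. The number of indices with $Cx_j\ne0$ is therefore at most $\tau(m-1)/g<D$. The remaining $x_j$ span $T$, and so $C|_T=0$.
\end{IEEEproof}

\end{document}
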